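\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
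\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{}{ }{\thmnote{#3}.}
\theoremstyle{named}
\newtheorem*{named}{}
\numberwithin{equation}{section}

\begin{document}
\title{On the Beauville conjecture for transcendental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Beauville's weak splitting property from divisor classes to the whole
second cohomology, for irreducible symplectic varieties $X$ of any deformation
type which carry an isotropic divisor class. We lift the Beauville--Bogomolov
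class to the Chow ring of $X\times X$ so that the algebra it generates together
with the divisors injects into cohomology, and we treat all higher powers of $X$.
The same method lifts the Verbitsky component to a graded subalgebra of the Chow
motive, and the Fujiki relations for Chern classes to rational equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an \emph{irreducible symplectic variety} of dimension $2n$, that is, a
projective hyperk\"ahler manifold, and let $q$ be its Beauville--Bogomolov form.
All Chow groups have rational coefficients. Our starting point is the weak
splitting property, which Beauville \cite{Bea07} extracted from the expectation
that the Bloch--Beilinson filtration of $X$ splits multiplicatively.

\begin{named}[Conjecture (WSP)]
The cycle class map is injective on the subalgebra $\DCH(X)\subseteq\CH(X)$
generated by divisors.
\end{named}

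For K3 surfaces this is due to Beauville and Voisin \cite{BV04}. It was proved
for Fano varieties of lines on cubic fourfolds by Voisin \cite{Voi08}, for
generalized Kummer varieties by Fu \cite{Fu15}, for Hilbert schemes of K3
surfaces by Maulik and Negu\c t \cite{MN22}, and for sixfolds of Kummer type by
Floccari and Fu \cite{FF26}. Rie\ss\ \cite{Rie16} found an approach which is
independent of the deformation type. She showed that if $X$ has a non-zero
isotropic divisor class, then WSP follows from the conjecture on rational
Lagrangian fibrations. We use the latter in the following form.

\begin{named}[Conjecture (RLF)]
Every non-zero isotropic class of $\NS(X)$ in the closure of the birational
K\"ahler cone becomes, on some birational irreducible symplectic variety $X'$, a
multiple of the pull-back of $\mathcal O(1)$ under a Lagrangian fibration
$X'\to\bP^n$.
\end{named}

WSP sees only the algebraic part of $H^2(X,\bQ)$. By Verbitsky and Bogomolov
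\cite{Ver96,Bog96}, the subalgebra $\SH(X)\subseteq H^*(X,\bQ)$ generated by
$H^2(X,\bQ)$ is defined by the relations $\alpha^{n+1}=0$, where $\alpha$ runs
through \emph{all} isotropic complex classes. WSP says that the relations with
algebraic $\alpha$ hold modulo rational equivalence. Here we lift the remaining
ones.

They are expressed by cycles on powers of $X$. Let $T=\NS(X)_\bQ^\perp$ be the
transcendental part of $H^2(X,\bQ)$, and let $r=\dim T\geq2$. Suppose that
$\fB\in\CH^2(X\times X)$ is a symmetric lift of the Beauville--Bogomolov class
$q^{-1}\in H^2(X,\bQ)^{\otimes2}$. Its transcendental part is
$\fT=\fB-\sum D_a\times D_a^\vee$, where $(D_a)$ and $(D_a^\vee)$ are dual bases
of $\NS(X)_\bQ$. For $1\leq i,j\leq m$, possibly equal, let $\fB_{ij}$ and
$\fT_{ij}$ be the pull-backs under $(\pr_i,\pr_j)\colon X^m\to X^2$. Denote by
\[
\BCH(X^m)\subseteq\CH(X^m)
\]
the subalgebra generated by the divisors and the $\fB_{ij}$. We prove (see
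Theorems \ref{thm:main} and \ref{thm:fujiki} and Corollary
\ref{cor:verbitsky}):

\begin{named}[Theorem]
Let $X$ be an irreducible symplectic variety which has a non-zero isotropic
divisor class and satisfies RLF. Then $q^{-1}$ has a symmetric lift $\fB$ such
that the following holds.
\begin{enumerate}
\item[(a)] For every $m$, the kernel of the cycle class map on $\BCH(X^m)$ is
the ideal generated by the minors of size $r+1$ of the matrix $(\fT_{ij})$. In
particular, $\BCH(X^m)$ injects into cohomology for $m\leq r$, and so always for
$m=1,2$.
\item[(b)] Let $c$ be a monomial of degree $2k$ in the Chern classes of $X$, and
let $p\colon X\times X^d\to X^d$ forget the factor numbered $0$. Then
\[
p_*\big(\pr_0^*c\cdot\fB_{01}\cdots\fB_{0d}\big)\in\CH(X^d)
\]
is zero if $d\neq2n-2k$. If $d=2n-2k$, it is a rational multiple of
$\sum\prod\fB_{ij}$, where the sum runs over the partitions of $\{1,\dots,d\}$
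into pairs $\{i,j\}$.
\item[(c)] The algebra $\SH(X)$ is the realization of a graded subalgebra of the
Chow motive $h(X)$, which is a direct summand of $h(X)$.
\end{enumerate}
\end{named}

RLF has recently been established in general, through work of Engel and Mauri
\cite{EM26} and of OpenAI \cite{OAIa,OAIb}. This gives (see Corollary
\ref{cor:main}):

\begin{named}[Corollary]
Assertions (a), (b) and (c) hold for every irreducible symplectic variety with a
non-zero isotropic divisor class, in particular whenever $\rho(X)\geq5$.
\end{named}

Already for $m=1$, part (a) contains WSP and adds the class $\fB_{11}$, whose
cohomology class is not a polynomial in divisors. All of (a) comes from one
relation in $\CH(X\times X^{n+1})$. With $b=b_2(X)$ it reads
\begin{equation}\label{eq:star}
\sum_{\mathfrak m}
\frac{(-\fB_{00})^{|\mathfrak m|}}{\prod_{i=1}^{|\mathfrak m|}(b+2n-2i)}
\prod_{\{i,j\}\in\mathfrak m}\fB_{ij}\prod_{i\notin\bigcup\mathfrak m}\fB_{0i}=0,
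\end{equation}
where $\mathfrak m$ runs over the sets of disjoint pairs in $\{1,\dots,n+1\}$.
For a K3 surface with canonical zero-cycle $o$ and
$\fB=\Delta-o\times X-X\times o$, this is the Beauville--Voisin decomposition of
the small diagonal, and the case $c=c_2$, $d=1$ of (b) is their relation
$c_2=24\,o$. Part (a) is then Yin's theorem \cite{Yin15} on a conjecture of
Voisin \cite{Voi08}. In higher dimension, distinguished lifts of $q^{-1}$ were
proposed by Shen and Vial \cite{SV16}, who studied them on Hilbert squares and
Fano varieties of lines. For Hilbert schemes and generalized Kummer varieties,
the multiplicative structure of the motive can be read off from the underlying
surface (see \cite{NOY21,FV19}). In our setting no such surface is given.

The idea of the proof is to translate. Let $L$ define a Lagrangian fibration and
let $\Theta$ be an isotropic class with $q(L,\Theta)=1$. Translation by a section
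acts as $\Theta\mapsto\Theta+x-\frac12q(x)L$, with $x$ algebraic. If $x$ could be
transcendental, then Rie\ss's relation $\Theta^{n+1}=0$ would imply all the
others. After a formal reduction (Section \ref{sec:reduction}), we make sense of
this in two steps. In Section \ref{sec:motive} we construct a Chow motive $\tau$
with realization $T$. The cycle used there, a composition of the Poincar\'e
divisors of two fibrations, follows Voisin's approach \cite{Voi22} to the
Lefschetz standard conjecture in degree two. In Section \ref{sec:translation} we
turn $\tau$ into a family of translations, by mapping it to the motive of a
relative Jacobian which acts on $X$. This step draws on the theory of motives of
group schemes \cite{AEH15,AHP16,PL19}. The results are deduced in Sections
\ref{sec:main} and \ref{sec:chern}.

We point out what is not proved here. As in \cite{Rie16}, an isotropic divisor
class is required. The vanishing of the minors in (a) for all $m$ is equivalent
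to the finite-dimensionality of $\tau$ (Remark \ref{rem:kimura}), which we do not
establish. Finally, Voisin's extension of WSP to Chern classes \cite{Voi08} is
obtained only after projecting to the summand in (c) (Corollary
\ref{cor:voisin}).

\section{Reduction to a relation in degree $n+1$}\label{sec:reduction}

We work over $\bC$. Chow motives have rational coefficients, the functor $h$ is
contravariant, and the Tate twist is normalized by
$\Hom(\one,h(X)\tw d)=\CH^d(X)$. Realization means Betti realization. We write
$q(x)=q(x,x)$.

Let $\sigma$ be a Chow motive with a non-degenerate symmetric form
$q\colon\sigma\otimes\sigma\to\one$. Let $u\colon\Sym^a\sigma\to\Sym^{a+2}\sigma$
be the multiplication by $q^{-1}$, and let
$\partial\colon\Sym^{a+2}\sigma\to\Sym^a\sigma$ be the contraction with $q$,
summed over all pairs of factors. A morphism between finite direct sums of
symmetric powers of $\sigma$ is called \emph{elementary} if its matrix entries
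are linear combinations of words in $u$ and $\partial$.

\begin{lemma}\label{lem:elementary}
Suppose that the realization $V$ of $\sigma$ lies in degree zero and has
dimension at least two. Then realization is a bijection from elementary morphisms
to maps which are equivariant under the algebraic group $O(V)$. In particular, if
$f$ and $g$ are elementary with the same target, and the image of the realization
of $f$ is contained in that of $g$, then $f$ factors through $g$.
\end{lemma}

\begin{proof}
On $\Sym^a\sigma$ the commutator of $\partial$ and $u$ is a scalar depending only
on $a$ and $\dim V$. So the elementary morphisms $\Sym^a\sigma\to\Sym^b\sigma$
are spanned by the $u^i\partial^j$ with $a-2j=b-2i\geq0$. The harmonic parts of
the symmetric powers of $V$ are non-zero, absolutely irreducible and pairwise
non-isomorphic representations of $O(V)$. Hence the realizations of these
$u^i\partial^j$ form a basis of the equivariant maps. The last assertion follows
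because $O(V)$ is reductive.
\end{proof}

\begin{definition}
A \emph{transcendental motive} for $X$ is a Chow motive $\tau$ with a
non-degenerate symmetric form $q_\tau$ and a morphism
$\gamma\colon\tau\to h(X)\tw1$ whose realization is an isometry onto $T$.
\end{definition}

Given such a triple, consider the orthogonal sum
$\fh=(\NS(X)_\bQ\otimes\one)\oplus\tau$, with form $q$, and the evident morphism
$j\colon\fh\to h(X)\tw1$. We set $\fB=(j\otimes j)(q^{-1})$, so that
$\fT=(\gamma\otimes\gamma)(q_\tau^{-1})$. The product on $h(X)$ gives morphisms
\[
\mu_d\colon\Sym^d\fh\to h(X)\tw d.
\]
Let $I_d\subseteq\Sym^dH^2(X,\bQ)$ be the kernel of the realization of $\mu_d$.
By \cite{Ver96,Bog96}, the ideal $\bigoplus I_d$ is generated by $I_{n+1}$, and
$I_{n+1}$ is the harmonic part, which is spanned over $\bC$ by the powers of
isotropic vectors. By Lemma \ref{lem:elementary}, the equivariant projector onto
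$I_d$ lifts to an elementary idempotent $P_d$ of $\Sym^d\fh$. The analogue for
$\fh$ of the relations $\alpha^{n+1}=0$ is the following.

\begin{named}[Conjecture (B$_\fh(X)$)]
There is a transcendental motive for $X$ with $\mu_{n+1}\circ P_{n+1}=0$.
\end{named}

Applying $\mu_{n+1}P_{n+1}\otimes j^{\otimes(n+1)}$ to $(q^{-1})^{\otimes(n+1)}$
and inserting the classical formula for the harmonic projector turns this
statement into \eqref{eq:star}.

\begin{proposition}\label{prop:reduction}
Assume B$_\fh(X)$. Then for every $m$ the kernel of the cycle class map on
$\BCH(X^m)$ is generated by the minors of size $r+1$ of $(\fT_{ij})$.
\end{proposition}

\begin{proof}
We first show that $\mu_dP_d=0$ for all $d$. For $d\leq n$ we have $P_d=0$. For
$d>n$ let $E$ be the composition
\[
\Sym^d\fh\to\Sym^{n+1}\fh\otimes\Sym^{d-n-1}\fh\xrightarrow{P_{n+1}\otimes1}
\Sym^{n+1}\fh\otimes\Sym^{d-n-1}\fh\to\Sym^d\fh
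\]
with comultiplication on the left and multiplication on the right. Then
$\mu_dE=0$. As $P_{n+1}$ is a linear combination of the $u^i\partial^i$, so is
$E$. For a positive definite real form of $H^2(X,\bC)$, comultiplication is a
multiple of the adjoint of multiplication, and $P_{n+1}$ is an orthogonal
projector. So the realization of $E$ has image $I_{n+1}\cdot\Sym^{d-n-1}=I_d$. By
Lemma \ref{lem:elementary}, $P_d$ factors through $E$, whence $\mu_dP_d=0$.

Let $F=\bQ[T_{ij}]\otimes\Sym(\NS(X)_\bQ^{\oplus m})$, with variables
$T_{ij}=T_{ji}$. Sending $T_{ij}$ to $q_\tau^{-1}$, placed in the factors $i$ and
$j$, defines a ring homomorphism
\[
F\to\bigoplus_{d_1,\dots,d_m}
\Hom\big(\one,\Sym^{d_1}\fh\otimes\dots\otimes\Sym^{d_m}\fh\big).
\]
Its image $\overline F$ is mapped onto $\BCH(X^m)$ by the
$\mu_{d_1}\otimes\dots\otimes\mu_{d_m}$. It is stable under $u$ and $\partial$
acting on the $i$-th factor, hence under the operator $P^{(i)}$ which applies
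$P_{d_i}$ to this factor. By the two fundamental theorems of invariant theory for
$O(T)$ \cite{Wey39}, the kernel of the realization
$F\to(\Sym H^2(X,\bQ))^{\otimes m}$ is generated by the minors of size $r+1$ of
$(T_{ij})$. In particular the minors of $(\fT_{ij})$ are homologically trivial.

Conversely, let $f\in\overline F$ give a homologically trivial cycle, and put
$f'=\prod_i(1-P^{(i)})f$. By the first paragraph, $f$ and $f'$ have the same
image in $\CH(X^m)$. By the K\"unneth formula, the realization of $f'$ in
$(\Sym H^2(X,\bQ))^{\otimes m}$ is zero. Thus $f'$ lies in the ideal generated by
the minors.
\end{proof}

\section{Construction of the transcendental motive}\label{sec:motive}

We start by recalling what is needed from the work of Rie\ss.

\begin{proposition}[{\cite[Sections 3 and 4]{Rie16}, \cite{Rie14}}]
\label{prop:riess}
Assume RLF for $X$, and let $0\neq D\in\NS(X)_\bQ$ be isotropic. Then there are a
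birational irreducible symplectic variety $X'$, a Lagrangian fibration
$X'\to\bP^n$, and an isomorphism of algebras $Z\colon h(X)\to h(X')$ which takes
$D$ to a multiple of the pull-back of $\mathcal O(1)$. It preserves $q$ and the
Chern classes, and its inverse is its transpose. In particular $D^{n+1}=0$.
\end{proposition}

These sources speak of Chow rings. The cycle $Z$ is a composition of
specializations of graphs of isomorphisms, so the stated identities hold between
correspondences (cf.\ \cite[Section 1]{Bul20}).

The assertions of the Theorem are invariant under such isomorphisms. From now on
we therefore assume that $X$ satisfies RLF and has a Lagrangian fibration
\[
\pi\colon X\to B=\bP^n,\qquad L=\pi^*\mathcal O(1).
\]
The morphism $\pi$ is flat, and the sheaves $R^i\pi_*\mathcal O_X$ are locally
free \cite{Mat00,Mat05}. Fix an isotropic class $\Theta\in\NS(X)_\bQ$ with
$q(L,\Theta)=1$.

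Let $K=\bC(B)$ and $A=X_{\overline K}$. By the Fujiki relation and the Hodge
index theorem, divisor classes orthogonal to $L$ are numerically trivial on $A$.
Hence $\Theta$ is ample on $A$. We make $A$ an abelian variety by choosing an
origin for which $\Theta$ is symmetric. The origin is unique up to torsion. So
the decomposition $h(A)=\bigoplus h^i(A)$ of \cite{DM91} and the class
\[
\beta_A=(\pr_1+\pr_2)^*\Theta-\pr_1^*\Theta-\pr_2^*\Theta\in\CH^1(A\times A)
\]
do not depend on it, and are defined over $K$.

For a smooth projective surface $Y$, possibly disconnected, let
$\ft(Y)\subseteq h(Y)\tw1$ be the transcendental summand of \cite{KMP07}. It is
cut out by a symmetric projector, which annihilates $\CH^0$ and $\CH^1$ over
every field. Its complement is of \emph{abelian type}, i.e.\ it lies in the rigid
pseudo-abelian tensor category generated by the motives of curves. This section
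is devoted to the following statement.

\begin{proposition}\label{prop:motive}
There are a surface $Y$, a direct summand $\tau$ of $\ft(Y)$ and a morphism
$\gamma\colon\tau\to h(X)\tw1$ such that
\begin{enumerate}
\item[(a)] the realization of $\gamma$ is an isomorphism onto $T$,
\item[(b)] the restriction of $\gamma$ to $A$ factors through $h^1(A)\tw1$,
\item[(c)] the form
$\omega=\int_X\gamma\cdot\gamma\cdot(L\Theta)^{n-1}\colon\tau\otimes\tau\to\one$
is non-degenerate.
\end{enumerate}
\end{proposition}

We use the categories $\DM(S)$ of motives with rational coefficients, with their
six operations, localization, continuity and descent properties \cite{CD19}. For
$f\colon Z\to S$ of finite type we put $h(Z/S)=f_*\one$, and $\tw d$ stands for
$(d)[2d]$. Chow motives form a full subcategory of $\DM(\bC)$.

\begin{lemma}\label{lem:orthogonal}
Let $\tau$ be a direct summand of $\ft(Y)$.
\begin{enumerate}
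\item[(a)] $\Hom(\tau,h(Z)\tw{-e}[i])=0$ for every $Z$ of finite type, every
$e\geq0$ and every $i$.
\item[(b)] For $Z$ smooth, $\Hom(\tau,h(Z)\tw1)$ does not change when $Z$ is
replaced by a dense open subset.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), resolution of singularities and descent allow us to take $Z$ smooth. The
group is then cut out by the projector from the motivic cohomology of $Y\times Z$
of weight $1-e\leq1$. This consists of locally constant functions, units and line
bundles. The projector kills every class which, on each component of $Y$, comes
from $Z$. It also kills the Picard group of $Y$ over the function field of $Z$.
Being idempotent, it acts as zero. For (b), stratify the complement of the open
subset by smooth varieties $Z'$ of codimension $c\geq1$. The Gysin triangles
involve only the motives $h(Z')\tw{1-c}$, to which (a) applies.
\end{proof}

We write $f\equiv g$ if $f-g$ factors through a motive of abelian type. This
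relation is compatible with sums, composition and transposition. A cycle class is
identified with the operator of multiplication by it, and we put
$\Lambda=(L\Theta)^{n-1}$.

\begin{lemma}\label{lem:poincare}
There is a symmetric correspondence $\cP\in\CH^{n+1}(X\times X)$, commuting with
$L$, such that $p=\cP\circ\Theta^{n-1}$ acts as the identity on $T$, and such
that for every surface $Y$ and every $y\colon\ft(Y)\to h(X)\tw1$:
\begin{enumerate}
\item[(a)] the restriction of $py$ to $A$ factors through $h^1(A)\tw1$,
\item[(b)] $\Lambda py\equiv\Lambda y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a suitable non-zero rational multiple $\cP_A$ of $\beta_A$, the composition
$\cP_A\circ\Theta^{n-1}$ is the projector $\pi^1$ onto $h^1(A)$. Extend $\cP_A$
to a symmetric cycle on $X\times_BX$, and let $\cP$ be its image in $X\times X$.
It commutes with $L$, and (a) holds.

Let $\sigma$ be the class of the symplectic form, and let $U\subseteq B$ be a
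small open set. The restriction of $\sigma$ to $X_U$ has no component in
$H^0(U,R^2\pi_*\bC)$, as the fibres are Lagrangian. It has none in $H^2(U,\bC)$,
as $\pi_*(\sigma\Theta^n)\in H^{2,0}(B)=0$. So $p\sigma$ and $\sigma$ agree on
$X_U$. Both are of type $(2,0)$, hence they are equal. Since the Hodge structure
$T$ is irreducible, $p$ is the identity on $T$.

For (b) we use K\"unnemann's Lefschetz decomposition \cite{Kun93}: $h(A)$ is the
sum of the motives $\Theta^jh^i_{\mathrm{prim}}(A)$ with $i+j\leq n$, and
$\Theta^{n-i+1}$ kills $h^i_{\mathrm{prim}}(A)$. The only summands not killed by
$\Theta^{n-1}$ are $h^0$, $\Theta h^0$ and $h^1$. Therefore
\begin{equation}\label{eq:kunnemann}
\Theta^{n-1}-\Theta^{n-1}\circ\pi^1=
\frac{\Theta^n\times\Theta^{n-1}+\Theta^{n-1}\times\Theta^n}{\deg_A\Theta^n}.
\end{equation}
Let $\ell\subseteq B$ be a general line. The correspondence $\Lambda-\Lambda p$
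is the push-forward of a cycle on $X_\ell\times_\ell X_\ell$ whose generic fibre
is given by \eqref{eq:kunnemann}. The class of $X_\ell\times_\ell X_\ell$ in
$X\times X$ is $L^n\times L^{n-1}+L^{n-1}\times L^n$. By the localization
sequence, $\Lambda-\Lambda p$ is thus a sum of exterior products and of cycles
supported on finitely many $X_b\times X_b$ with $b\in\ell$. Exterior products
factor through Tate motives. The other terms factor through the restriction to
resolutions $\widetilde F$ of irreducible components $F$ of these fibres. It
remains to show that every morphism $\ft(Y)\to h(\widetilde F)\tw1$ is $\equiv0$.

By Sard's theorem, the locus where $d\pi$ has rank at most $n-2$ has an image of
dimension at most $n-2$, which $\ell$ avoids. The Hamiltonian vector fields of
local functions on $B$ commute and preserve $F$, and they span a space of
dimension at least $n-1$ at each of its points. The Zariski closure of their
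flows is a connected commutative algebraic group $G$ acting on $F$ with orbits of
dimension at least $n-1$. So $F$ is dominated by the product of $G$ and a curve.
As $G$ is birational to the product of an abelian variety and a projective space,
we find a smooth projective $V$ with motive of abelian type, a smooth
modification $\widetilde V\to V$ and a surjection $\widetilde V\to\widetilde F$.
Then $h(\widetilde F)$ is a summand of $h(\widetilde V)$. By Lemma
\ref{lem:orthogonal}(b), every morphism $\ft(Y)\to h(\widetilde V)\tw1$ factors
through $h(V)\tw1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:motive}]
Apply Proposition \ref{prop:riess} to $\Theta$, and transport Lemma
\ref{lem:poincare} for the resulting fibration back to $X$. This gives a
symmetric correspondence $\cP'$, commuting with $\Theta$, such that
$p'=\cP'\circ L^{n-1}$ is the identity on $T$ and $\Lambda p'y\equiv\Lambda y$
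for all $y$ as above. With $Q=\cP\circ\cP'$ we have
\[
pp'=Q\Lambda.
\]

Write $\Lambda=\sum w_a[Y_a]$ with smooth surfaces $Y_a\subseteq X$ and non-zero
rational numbers $w_a$. Put $Y=\coprod Y_a$ and $\ft=\ft(Y)$. We identify $\ft$
with its dual by means of $\sum w_a\int_{Y_a}$. Let $\iota\colon h(X)\tw1\to\ft$
be restriction followed by projection. Then $\Lambda\equiv\iota^t\iota$. For
$x,y\colon\ft\to h(X)\tw1$ put $(x,y)=x^t\Lambda y\in\End(\ft)$. We get
\[
(\iota x)^t(\iota y)\equiv(x,y)\equiv(x,pp'y)\equiv(\iota x)^t\,v\,(\iota y),
\qquad\text{where }v=\iota Q\iota^t.
\]
By transposition the same holds with $v^t$ in place of $v$.

Let $g=Q\iota^t$ and $g'=Q^t\iota^t$, so that $\iota g=v$ and $\iota g'=v^t$. The
choices $x=y=g$ and $x=g'$, $y=g$ give
\[
v^tv\equiv v^tvv\qquad\text{and}\qquad vv\equiv vv^tv.
\]
Set $\gamma=pg$ and $\omega=(\gamma,\gamma)$. Then $\omega$ is symmetric,
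$\omega\equiv(g,g)\equiv v^tv$, and
\[
\omega^2\equiv v^t(vv^tv)\equiv v^tvv\equiv\omega.
\]
An endomorphism of a motive of abelian type satisfies a non-zero polynomial over
$\bQ$ \cite{Kim05}. So does any endomorphism which factors through such a motive.
This applies to $\omega^2-\omega$, and hence the algebra $\bQ[\omega]$ is
finite-dimensional.

The realization of any morphism $\ft\to h(X)\tw1$ has its image in $T$. On $T$
the operators $p$ and $p'$ are the identity, and $\Lambda=\iota^t\iota$. So the
above congruences in $\End(\ft)$ are equalities in cohomology, and the
realization of $\omega$ is idempotent. Moreover $\gamma\iota$ is the identity on
$T$, so the realization of $\gamma$ has image $T$. By the Fujiki relation, the
form defined by $\Lambda$ on $T$ is a non-zero multiple of $q$. Thus the
realizations of $\gamma$ and $\omega$ have the same kernel.

Let $\varepsilon\in\bQ[\omega]$ be the idempotent belonging to the maximal ideal
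$(\omega-1)$, and let $\tau\subseteq\ft$ be its image. It is symmetric and has
the same realization as $\omega$, and $\omega$ is invertible on $\tau$. Hence
$\gamma|_\tau$ satisfies (a) and (c). Property (b) is Lemma
\ref{lem:poincare}(a).
\end{proof}

\section{Translations with transcendental parameters}\label{sec:translation}

Fix $\tau$ and $\gamma$ as in Proposition \ref{prop:motive}. For a smooth
projective variety $Z$ consider the commutative ring
\[
R(Z)=\bigoplus_{k,e}\Hom(\Sym^k\tau,h(Z)\tw e).
\]
Its elements should be thought of as polynomial functions on $\tau$ with values
in $h(Z)$, and we call $k$ the \emph{degree}. The part of degree zero is
$\CH(Z)$. We regard $R(B)$ as a subring of $R(X)$. The next proposition provides
the translate of a divisor by a variable element of $\tau$.

\begin{proposition}\label{prop:translation}
There are morphisms $\kappa\colon\Sym^2\tau\to h(B)\tw1$ and
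$z_D\colon\tau\to h(B)\tw1$, for $D\in\NS(X)_\bQ$ orthogonal to $L$, with
$z_0=0$, such that
\[
\alpha_D=\Theta+D+\gamma+z_D+\tfrac12\kappa\in R(X)
\]
has the following properties.
\begin{enumerate}
\item[(a)] If $(\Theta+D)^{n+1}=0$, then $\alpha_D^{n+1}=0$.
\item[(b)] For every monomial $c$ in the Chern classes of $X$ and every $i\geq0$,
one has $\pi_*(c\,\alpha_D^i)=\pi_*(c\,(\Theta+D)^i)$ in $R(B)$.
\end{enumerate}
\end{proposition}

Let $H$ be a sufficiently high multiple of an ample line bundle, and let
$C\subseteq X$ be the intersection of $n-1$ general members of $|H|$. Then
$C\to B$ is a flat family of curves with smooth generic fibre. The fibres $X_b$
are Cohen--Macaulay with $h^0(\mathcal O_{X_b})=1$. So Serre vanishing and the
Koszul complex give $h^0(\mathcal O_{C_b})=1$ for all $b$. Therefore
\[
J=\Pic^0_{C/B}
\]
is a smooth commutative group algebraic space of finite type over $B$ with
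connected fibres \cite[8.3, 8.4]{BLR90}. The generic fibre $J_K$ acts on $X_K$ by
translation, through the surjection $\nu\colon J_K\to\Alb(X_K)$.

Extensions of translation actions to singular fibres are studied systematically
by Kim \cite{Kim24}. We give a direct argument for the case at hand.

\begin{lemma}\label{lem:action}
The action of $J_K$ extends to an automorphism $a$ of $\cX=J\times_BX$ over $J$.
\end{lemma}

\begin{proof}
The space $\cX$ is smooth, it is projective over $J$, and its canonical bundle
comes from $J$. So the birational map $a$ is an isomorphism in codimension one
and acts on $\Pic(\cX)$. By the negativity lemma it preserves numerical
equivalence over $J$, which we denote by $\sim$. It is enough to show
$a^*H\sim H$, since an isomorphism in codimension one which identifies two
relatively ample line bundles is an isomorphism.

Let $\eta\in\Pic(X)$ be the restriction of $a^*H-H$ along the zero section of
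$J$. It is trivial on $X_K$, so it is represented by a divisor which is vertical
over $B$. As the fibres of $J$ are connected, $a^*H\sim H+\eta$.

Pull $a$ back along the two projections and along the sum $J\times_BJ\to J$,
which are smooth. This gives birational maps $a_1,a_2,a_+$ of
$J\times_BJ\times_BX$ with $a_+=a_1a_2$. The prime divisors of this space over a
given prime divisor of $B$ are the pull-backs of those of $X$. The three maps
permute them in the same way, so this permutation is trivial, and
$a_2^*\eta=\eta$. Thus
\[
H+\eta\sim a_+^*H=a_2^*a_1^*H\sim a_2^*(H+\eta)\sim H+2\eta.
\]
Hence $\eta\sim0$.
\end{proof}

Call a rational line bundle on $J^k_B\times_BX$, or on $J^k_B$,
\emph{normalized} if it is trivial along the zero section of $J^k_B$. Divisors on
these spaces which are vertical over $B$ come from $X$, respectively from $B$. So
every Galois invariant rational line bundle on the geometric generic fibre has a
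unique normalized extension. Let
\[
\xi\in\Pic(J\times_BX)_\bQ,\qquad\beta\in\Pic(J\times_BJ)_\bQ,\qquad
\lambda_D\in\Pic(J)_\bQ
\]
be the normalized extensions of $(\nu\times1)^*\beta_A$, of
$(\nu\times\nu)^*\beta_A$, and of $\nu^*(D|_A)$. Here $D$ is orthogonal to $L$,
so $D|_A\in\Pic^0(A)_\bQ$. Write $s$ for the variable in $J$. By uniqueness and
the theorem of the cube, $\xi$ and $\lambda_D$ are additive in $s$, the class
$\beta$ is symmetric and biadditive, and
\begin{equation}\label{eq:translate}
a^*(\Theta+D)=\Theta+D+\xi(s)+\lambda_D(s)+\tfrac12\beta(s,s).
\end{equation}

Let $M(J)\in\DM(B)$ be the motive of the \'etale sheaf represented by $J$. It is
constructible, and
\begin{equation}\label{eq:hom}
H^{2e}\big(J^k_B\times_BZ,\bQ(e)\big)=\Hom\big(M(J)^{\otimes k},h(Z/B)\tw e\big)
\end{equation}
for every $B$-scheme $Z$ of finite type, compatibly with products. The left hand
side is motivic cohomology. In particular we may view $\xi$ as a morphism
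$M(J)\to h(X/B)\tw1$. By adjunction, $\gamma$ is a morphism from the constant
motive $\tau_B$ to the same target.

\begin{lemma}\label{lem:lift}
There is a morphism $\zeta\colon\tau_B\to M(J)$ with $\xi\circ\zeta=\gamma$.
\end{lemma}

\begin{proof}
We construct $\zeta$ from the restriction of $\gamma$ to $C$.

\medskip\noindent
\emph{The summand $M_1$.} Let $b$ be a geometric point of $B$. By \cite{AEH15},
$M(J_b)$ is a finite direct sum of the $\Sym^iM_1(J_b)$, where $M_1(J_b)$ is the
motive of the sheaf $J_b\otimes\bQ$. Multiplication by $2$ acts on the $i$-th
summand as $2^i$. So for large $N$ the endomorphism $\prod_{i=0}^N([2]-2^i)$ of
$M(J)$ vanishes at all geometric points. By continuity it vanishes on the strata
of a stratification, and by localization it is nilpotent. The generalized
eigenspace of $[2]$ for the eigenvalue $2$ is therefore a direct summand
$M_1\subseteq M(J)$, with fibres $M_1(J_b)$.

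\medskip\noindent
\emph{Comparison with the motive of $C$.} Since $C\to B$ has a finite flat
multisection, there is a universal rational line bundle $\cU$ on $J\times_BC$.
Together with the unit it defines a morphism
\begin{equation}\label{eq:curve}
(1,\cU)\colon\one_B\tw1\oplus M_1\longrightarrow h(C/B)\tw1.
\end{equation}
Let $W$ be its cone. We claim that each geometric fibre $W_b$ is a direct sum of
copies of $\one$.

By proper base change the fibre of the target is $h(C_b)\tw1=h(\Gamma)\tw1$,
where $\Gamma$ is the seminormalization of $(C_b)_{\mathrm{red}}$. This motive is
represented by a complex with two cohomology sheaves, namely $\bG_m\otimes\bQ$ in
degree $-1$ and $\Pic_\Gamma\otimes\bQ$ in degree $0$. For smooth $\Gamma$ this
is \cite[Theorem 3.4.2]{Voe00}. In general it follows by comparing the
Mayer--Vietoris sequences of the normalization. The unit accounts for the first
sheaf. On the second, $\cU$ induces the natural map
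$J_b\otimes\bQ\to\Pic^0_\Gamma\otimes\bQ$. This is surjective with a vector group
as kernel, so it is an isomorphism of motives. What remains is
$(\Pic_\Gamma/\Pic^0_\Gamma)\otimes\bQ$, which proves the claim.

By continuity, $B$ has a stratification such that on each stratum $W$ is a
summand of the motive of a finite \'etale cover. Extend these covers to finite
covers of the closures of the strata. By localization, $W$ then lies in the thick
subcategory generated by the $h(Z/B)$ with $Z$ finite over $B$. So
$\Hom(\tau_B,W[i])=0$ for all $i$, by Lemma \ref{lem:orthogonal}(a). Hence
$\gamma|_C$ lifts along \eqref{eq:curve}. The lift is unique, and the same is
true over $\overline K$. Let $\zeta'\colon\tau_B\to M_1$ be its second component.

\medskip\noindent
\emph{Computation of $\xi\zeta'$.} We first work over $\overline K$. There
$\xi|_{M_1}$ is the composition of the split epimorphism
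$\nu_*\colon M_1\to M_1(A)$ with the isomorphism $M_1(A)\cong h^1(A)\tw1$ given
by $\beta_A$. By Proposition \ref{prop:motive}(b), $\gamma=\xi\zeta_0$ for some
$\zeta_0\colon\tau\to M_1$. The restriction of $\xi$ to $J\times C$ is the family
of line bundles classified by
\[
\psi\colon J\xrightarrow{\ \nu\ }A\xrightarrow{\ \varphi_\Theta\ }\Pic^0(A)
\longrightarrow\Pic^0(C)=J,
\]
an endomorphism with rational coefficients. By uniqueness of the lift,
$\zeta'=\psi_*\zeta_0$. The curve $C$ is numerically a positive multiple of
$\Theta^{n-1}$. Hence $\nu\psi=e\nu$ for a non-zero rational number $e$, as one
sees on first homology. So $\xi\zeta'=e\gamma$ over $\overline K$.

Since we use rational coefficients, this equality holds over $K$, and thus over a
dense open subset of $B$. By Lemma \ref{lem:orthogonal}(b) it holds on $X$. We
take $\zeta=\zeta'/e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:translation}]
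Put $\kappa=\beta\circ(\zeta\otimes\zeta)$ and $z_D=\lambda_D\circ\zeta$.

Suppose that $(\Theta+D)^{n+1}=0$. By Lemma \ref{lem:action}, the $(n+1)$-st
power of \eqref{eq:translate} vanishes on $\cX$. Pull this relation back along
$J^k_B\to J$, $(s_i)\mapsto\sum m_is_i$, with integers $m_i$. We obtain
\[
\Big(\Theta+D+\sum_im_i\big(\xi(s_i)+\lambda_D(s_i)\big)
+\frac12\sum_{i,j}m_im_j\,\beta(s_i,s_j)\Big)^{n+1}=0
\]
on $J^k_B\times_BX$. The left hand side is a polynomial in the $m_i$, so the
coefficient of $m_1\cdots m_k$ vanishes. Each $s_i$ occurs exactly once in each
monomial of this coefficient. View it as a morphism by \eqref{eq:hom} and compose
with $\zeta^{\otimes k}$. This replaces $\xi$, $\lambda_D$ and $\beta$ by
$\gamma$, $z_D$ and $\kappa$. On $\Sym^k\tau$ the result is $k!$ times the part
of degree $k$ of $\alpha_D^{n+1}$. This proves (a).

The tangent bundle of $\cX$ is an extension of the pull-back of $T_X$ by a bundle
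coming from $J$. Hence $a^*c=c$. As $a$ is an automorphism over $J$, the classes
$c\cdot a^*(\Theta+D)^i$ and $c\cdot(\Theta+D)^i$ have the same push-forward to
$J$. It is the pull-back of $\pi_*(c\,(\Theta+D)^i)$, and so it does not depend
on $s$. The same extraction of coefficients shows that the parts of positive
degree of $\pi_*(c\,\alpha_D^i)$ vanish. This is (b).
\end{proof}

\section{Main result}\label{sec:main}

We now combine the previous three sections.

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible symplectic variety with a non-zero isotropic divisor
class. Then RLF for $X$ implies B$_\fh(X)$. Consequently the kernel of the cycle
class map on $\BCH(X^m)$ is generated by the minors of size $r+1$ of
$(\fT_{ij})$, and it is zero for $m\leq r$.
\end{theorem}

\begin{proof}
We keep the notation of Sections \ref{sec:motive} and \ref{sec:translation}. The
motive $h(B)\tw1$ is the sum of the $\one\tw{1-i}\cdot L^i$. By Lemma
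\ref{lem:orthogonal}(a), $z_D$ has only a component with $i=0$, and $\kappa$ has
only components with $i\leq1$. Thus
\[
z_D\colon\tau\to\one\tw1,\qquad\kappa=\kappa_0+\kappa_1L,\qquad
\kappa_i\colon\Sym^2\tau\to\one\tw{1-i}.
\]
Let $\mathcal D$ be the set of those $D\in\NS(X)_\bQ$ orthogonal to $L$ for which
$\Theta+D$ is isotropic. By Propositions \ref{prop:riess} and
\ref{prop:translation}(a),
\begin{equation}\label{eq:relation}
\big(\Theta+D+\gamma+z_D+\tfrac12\kappa_0+\tfrac12\kappa_1L\big)^{n+1}=0
\qquad\text{for all }D\in\mathcal D.
\end{equation}
This relation itself determines $\kappa$ and $z_D$. Put
$\delta=\int_XL^n\Theta^n\neq0$.

\medskip\noindent
\emph{Degree $2$.} For $D=0$ we get
$n\,\Theta^{n-1}\gamma^2+\Theta^n(\kappa_0+\kappa_1L)=0$. Multiplying by
$L^{n-1}$ and integrating gives $n\omega+\delta\kappa_1=0$. By Proposition
\ref{prop:motive}(c), the symmetric form $q_\tau=-\kappa_1$ is non-degenerate.

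\medskip\noindent
\emph{Degree $2n+2$.} Here $(\kappa_0+\kappa_1L)^{n+1}=0$. Multiplying by
$\Theta^n$ and integrating gives $\kappa_0\,q_\tau^n=0$. Equivalently, the
composition of $\kappa_0$ with
$\partial^n\colon\Sym^{2n+2}\tau\to\Sym^2\tau$ is zero. The realization of
$\partial^n$ is surjective, so $\partial^n$ is a split epimorphism by Lemma
\ref{lem:elementary}. Hence $\kappa_0=0$.

\medskip\noindent
\emph{Degree $2n+1$.} Now $(\gamma+z_D)\,q_\tau^nL^n=0$, and the same argument
gives $(\gamma+z_D)L^n=0$. Subtracting the equation for $D=0$ and integrating
against $\Theta^n$, we find $z_D=0$.

\medskip
We have shown that for $D\in\mathcal D$
\begin{equation}\label{eq:alpha}
\alpha_D=\Theta+D+\gamma-\tfrac12q_\tau L\qquad\text{and}\qquad\alpha_D^{n+1}=0.
\end{equation}
Identify the realization of $\tau$ with $T$ by means of $\gamma$. For $x\in T$
the class $\Theta+x-\frac12q_\tau(x)L$ has vanishing $(n+1)$-st power, so it is
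isotropic by the Fujiki relation. This means that $q_\tau(x)=q(x)$. Therefore
$(\tau,q_\tau,\gamma)$ is a transcendental motive for $X$.

Formula \eqref{eq:alpha} exhibits $\alpha_D$ as the image under $j$ of an element
$\widetilde\alpha_D$ of $\bigoplus_k\Hom(\Sym^k\tau,\fh)$. Its $(n+1)$-st power
is a morphism
\[
f_D\colon\bigoplus_{k\leq2n+2}\Sym^k\tau\to\Sym^{n+1}\fh
\qquad\text{with}\qquad\mu_{n+1}f_D=0.
\]
The target is a direct sum of symmetric powers of $\tau$, and both $f_D$ and
$P_{n+1}$ are elementary with respect to $\tau$. The vectors
$\Theta+D+x-\frac12q(x)L$, for $D\in\mathcal D$ and $x\in T$, are exactly the
rational isotropic vectors whose product with $L$ is $1$. Their multiples are
Zariski dense in the isotropic cone, so their $(n+1)$-st powers span $I_{n+1}$.
Thus finitely many of the $f_D$ have realizations whose images span $I_{n+1}$. By
Lemma \ref{lem:elementary}, $P_{n+1}$ factors through their sum. Hence
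$\mu_{n+1}P_{n+1}=0$, which is B$_\fh(X)$. Proposition \ref{prop:reduction}
completes the proof.
\end{proof}

For the four known deformation types, RLF is proved in \cite{Mat17,MR21,MO22}.
The general case rests on two recent results. A nef isotropic line bundle on a
compact hyperk\"ahler manifold is semiample \cite{EM26,OAIa}, and the normal
projective base of a projective Lagrangian fibration is $\bP^n$ \cite{OAIb}. To
deduce RLF, let $D$ be an isotropic class in the closure of the birational
K\"ahler cone. It is nef on a very general deformation of $(X,D)$. By
semicontinuity a multiple of $D$ is then effective on $X$. So $D$ becomes nef on
a birational irreducible symplectic variety \cite{MZ13}, where the two results
apply.

\begin{corollary}\label{cor:main}
The conclusions of Theorem \ref{thm:main} and of Section \ref{sec:chern} hold for
every irreducible symplectic variety with a non-zero isotropic divisor class. In
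particular they hold if $\rho(X)\geq5$.
\end{corollary}

\begin{proof}
RLF holds by the preceding discussion. By Meyer's theorem, an indefinite rational
quadratic form of rank at least five represents zero.
\end{proof}

\section{Application to Chern classes and the Verbitsky component}
\label{sec:chern}

Let $X$ satisfy the hypotheses of Theorem \ref{thm:main}, including RLF, and let
$\fh$ be the motive constructed in its proof. The odd Chern classes of $X$
vanish, as $T_X\cong\Omega_X$. For a monomial $c$ of degree $2k\leq2n$ in the
Chern classes, there is a rational constant $C(c)$ with
$\int_Xc\,x^{2n-2k}=C(c)\,q(x)^{n-k}$ for all $x\in H^2(X,\bQ)$ (see
\cite[1.11]{Huy99}). Translation lifts this Fujiki relation as well.

\begin{theorem}\label{thm:fujiki}
The morphism $\int_Xc\cdot\mu_d\colon\Sym^d\fh\to\one\tw{d+2k-2n}$ equals
$C(c)\,q^{n-k}$ for $d=2n-2k$, and it is zero for all other $d$.
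\end{theorem}

\begin{proof}
Let $\Phi$ be the difference of the two sides. It vanishes on
$\Sym^d\NS(X)_\bQ$, by the relation in cohomology and because
$\Hom(\one,\one\tw e)=0$ for $e\neq0$. Let $D\in\mathcal D$ and $t\in\bQ$.
Proposition \ref{prop:translation}(b) and the projection formula give
\[
\int_Xc\,(\alpha_D+tL)^d=\int_Xc\,(\Theta+D+tL)^d.
\]
Moreover $q(\widetilde\alpha_D+tL)=2t=q(\Theta+D+tL)$. Hence the composition of
$\Phi$ with
\[
(\widetilde\alpha_D+tL)^d\colon\bigoplus_{i\leq2d}\Sym^i\tau\to\Sym^d\fh
\]
is zero. These morphisms are elementary with respect to $\tau$. The images of
their realizations contain $x^d$ for every rational class $x$ with $q(x,L)=1$,
and so they span $\Sym^dH^2(X,\bQ)$. By Lemma \ref{lem:elementary}, $\Phi=0$.
\end{proof}

Part (b) of the Theorem in the introduction follows by applying
$(\int_Xc\cdot\mu_d)\otimes j^{\otimes d}$ to $(q^{-1})^{\otimes d}$. The case
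$c=1$ yields part (c):

\begin{corollary}\label{cor:verbitsky}
Put $\fv^d=\im(1-P_d)\tw{-d}$ and $\fv=\bigoplus_{d=0}^{2n}\fv^d$. The morphism
$\mu=\bigoplus\mu_d$ identifies $\fv$ with a direct summand of $h(X)$ whose
realization is $\SH(X)$. The product of $h(X)$ maps $\fv^d\otimes\fv^e$ to
$\fv^{d+e}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:fujiki}, the Poincar\'e pairing between $\fv^d$ and $\fv^e$
is zero unless $d+e=2n$. In that case it is given by an elementary morphism
$\Sym^d\fh\to\Sym^e\fh$. Since the Poincar\'e pairing on $\SH(X)$ is perfect
\cite{Ver96}, Lemma \ref{lem:elementary} shows that $\mu^t\mu$ is invertible,
with elementary inverse. So $\mu$ has a left inverse. The last assertion holds
because $\mu_{d+e}=\mu_{d+e}(1-P_{d+e})$, by the proof of Proposition
\ref{prop:reduction}.
\end{proof}

In particular $\bigoplus_{i,d}\Hom(\one,\fv^d\tw i)$ is a bigraded subring of
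$\CH(X)$ containing $\BCH(X)$, as Beauville's splitting principle predicts. Let
$\Pi=\mu(\mu^t\mu)^{-1}\mu^t$ be the projector onto $\fv$. Voisin's conjecture
holds after applying $\Pi$, even on powers of $X$:

\begin{corollary}\label{cor:voisin}
Let $m\leq r$, and let $y\in\CH(X^m)$ be a polynomial in divisors, the classes
$\fB_{ij}$ and the Chern classes of the factors. If $y$ is homologically trivial,
then $\Pi^{\otimes m}y=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:fujiki}, the endomorphism $(\mu^t\mu)^{-1}\mu^tc\,\mu$ of
$\fv$ is elementary, up to twist, for every Chern monomial $c$. Elementary
morphisms preserve the ring $\overline F$ in the proof of Proposition
\ref{prop:reduction}. Hence $\Pi^{\otimes m}y$ lies in $\BCH(X^m)$, and Theorem
\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:kimura}
If $\bigwedge^{r+1}\tau=0$, then all minors of size $r+1$ of $(\fT_{ij})$ vanish,
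and Theorem \ref{thm:main} gives injectivity for every $m$. Conversely, on
$X^{2r+2}$ the minor with disjoint sets of rows and columns is, up to a non-zero
factor, the image of the projector onto $\bigwedge^{r+1}\tau$ under
$\gamma^{\otimes(2r+2)}$. This morphism is split injective by Corollary
\ref{cor:verbitsky}. So $\BCH(X^m)$ injects into cohomology for all $m$ if and
only if $\tau$ is finite-dimensional in the sense of \cite{Kim05}. For K3
surfaces this equivalence is due to Yin \cite{Yin15}.
\end{remark}

\end{document}
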